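\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\bbr{{\mathbb R}}
\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\cald{{\mathcal D}}
\def\gt{{\mathfrak t}}
\def\gs{{\mathfrak s}}
\def\db{\bar\partial}
\def\Ric{\mathrm{Ric}}
\def\dv{\operatorname{div}}

\begin{document}

\title[Classifying and counting Sasaki twins]{Classifying and counting extremal Sasaki twins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify extremal Sasaki twins on compact $5$-manifolds. Twinning is equivalent to the harmonicity of an anti-self-dual Weyl tensor. It forces the transverse K\"ahler geometry to be conformally Einstein, of Calabi type, or ambitoric, and a non-spherical CR $5$-manifold has at most two extremal rays. In every dimension we prove that the constant scalar curvature Sasaki--Reeb fields of a CR manifold other than the standard sphere are central and, up to scale, linearly independent. The resulting bound by the dimension of the Sasaki cone is sharp. In particular, one CR structure can carry arbitrarily many constant scalar curvature rays.
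\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine which geometries produce twins in dimension five, and how many constant scalar curvature Sasaki (cscS) structures can share a CR structure in any dimension. Let $g$ be a K\"ahler metric in complex dimension $n$ and let $f$ be a positive Killing potential. Following Apostolov and Calderbank \cite{AC21}, $g$ is called \emph{$(f,p)$-extremal} if
\[
Scal_{f,p}(g)=f^2Scal(g)-2(p-1)f\Delta f-p(p-1)|df|^2
\]
is again a Killing potential. Suppose that $g$ is the transverse metric of a Sasaki--Reeb field $\xi$. Then $f$ determines another Sasaki--Reeb field $\xi_f$ of the same CR structure, and $\xi_f$ is extremal in the sense of \cite{BGS08} exactly when $g$ is $(f,n+2)$-extremal. Boyer, Huang, Legendre and T{\o}nnesen-Friedman introduced the following notions.

\begin{definition}[\cite{BHLTF}]
Two commuting, non-proportional, extremal Sasaki--Reeb fields of one CR structure are \emph{extremal Sasaki twins}. If a K\"ahler metric $g$ is $(f_1,p)$- and $(f_2,p)$-extremal with $f_1/f_2$ non-constant, then $(g,f_1)$ and $(g,f_2)$ are \emph{$p$-weighted extremal twins}.
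\end{definition}

Their starting point was a pair of Einstein--Maxwell metrics found by LeBrun \cite{LeB16}. They constructed many twins on ruled surfaces, and showed that extremal Calabi toric, orthotoric and product toric metrics on quadrilaterals have at most one twin. They also proved that no three cscS rays of a CR structure are collinear, and that the cscS rays lie in the boundary of their convex hull. They never found more than two cscS twins, and noted that twinning seems to be discrete outside Bochner-flat geometry. Boyer and T{\o}nnesen-Friedman \cite{BTF26} later gave continuous families that are not Bochner-flat, and cscS twins reappear in \cite{LSTF26} as examples of non-uniqueness in the equivariant CR Yamabe problem.

Our first theorem describes all twins in dimension five. It assumes no ansatz, regularity or toric symmetry. CR manifolds are always compact, connected and strictly pseudoconvex, and \emph{spherical} means locally equivalent to the standard sphere.

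\begin{theorem}\label{five}
Let $(M,\cald,J)$ be a CR $5$-manifold. Let $\xi$ be a Sasaki--Reeb field with transverse metric $g$, and let $f$ be a positive non-constant Killing potential.
\begin{itemize}
\item[1)] $\xi$ and $\xi_f$ are extremal twins if and only if the anti-self-dual Weyl tensor of $f^{-2}g$ is divergence-free.
\item[2)] In that case at least one of the following holds.
\begin{itemize}
\item[(a)] $f^{-2}g$ is Einstein with positive scalar curvature, and $Scal(g)$ is a positive multiple of $f$.
\item[(b)] Every critical point of $f$ is a local extremum. Away from these points $g$ is locally of Calabi type,
\[
g=\ell\, g_\Sigma+\frac{\ell}{F}\,df^2+\frac{F}{\ell}\,\theta^2 .
\]
Here $g_\Sigma$ has constant curvature, $\ell>0$ is affine in $f$ (possibly constant), and $F$ is a polynomial in $f$ of degree at most $4$.
\item[(c)] $M$ is toric, its moment polygon is a triangle or a quadrilateral, and $g$ is locally ambitoric on a dense open set.
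\end{itemize}
\item[3)] If $M$ is not spherical, it has at most two rays of extremal Sasaki--Reeb fields, commuting or not.
\end{itemize}
\end{theorem}

The extremal ambitoric metrics are given by explicit polynomial data in \cite{ACG16}. So cases (b) and (c) are explicit, and all other twins come from Hermitian Einstein metrics. The proof also applies to K\"ahler surfaces, with no integrality condition on the class.

\begin{corollary}\label{kahler}
Let $(N,J,g)$ be a compact connected K\"ahler surface.
\begin{itemize}
\item[1)] Unless $g$ is self-dual, there are up to scale at most two positive Killing potentials $f$ for which $g$ is $(f,4)$-extremal.
\item[2)] If $(g,1)$ and $(g,f)$ are $4$-weighted extremal twins, then either $b_2(N)\le 2$, or $f^{-2}g$ is homothetic to the Chen--LeBrun--Weber metric on $\bbc\bbp^2\#2\overline{\bbc\bbp}{}^2$.
\end{itemize}
\end{corollary}

The Chen--LeBrun--Weber metric \cite{CLW08} does occur, because it equals $Scal(g)^{-2}g$ for an extremal metric $g$.

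We turn to arbitrary dimension. Let $T$ be a maximal torus of CR automorphisms, with Sasaki cone $\gt^+$. Over each edge of its moment polytope, the gradient lines of the moment map and the action of $T$ sweep out $3$-dimensional CR submanifolds. We call the edge \emph{flat} if all of them are spherical (see \S\ref{edges}).

\begin{theorem}\label{indep}
Let $(M,\cald,J)$ be a CR manifold of dimension $2n+1$.
\begin{itemize}
\item[1)] Commuting cscS Reeb fields that span distinct rays are linearly independent.
\item[2)] Unless $M$ is the standard sphere, every cscS Reeb field is central in the Lie algebra of CR vector fields. Hence $M$ has at most $\dim\gt^+\le n+1$ cscS rays in total.
\item[3)] If no edge of the moment polytope is flat, then the extremal rays in $\gt^+$ are also linearly independent.
\end{itemize}
\end{theorem}

Parts 1) and 2) strengthen \cite[Theorem 2]{BHLTF}, which does not give finiteness. Part 3) is a precise form of the expected discreteness: infinitely many extremal twins require spherical CR $3$-manifolds inside $M$. Our last theorem shows that the bound by $\dim\gt^+$ is attained, so cscS twins need not come in pairs.

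\begin{theorem}\label{many}
For every $k\ge3$ there is a CR manifold of dimension $4k+1$ with $\dim\gt^+=k$ and with exactly $k$ extremal rays, all of them cscS. For every $n\ge5$ there is a CR manifold of dimension $2n+1$ with at least $\lceil n/2\rceil$ cscS rays.
\end{theorem}

We do not determine the largest number of cscS rays as a function of $n$ alone. For $n\ge5$ it lies between $\lceil n/2\rceil$ and $n+1$. We also do not classify twins for $n\ge3$.

The closest predecessors of Theorem \ref{five} are due to Apostolov, Calderbank and Gauduchon. In \cite{ACG03} they study K\"ahler surfaces for which $g$ itself has divergence-free $W^-$, and we adapt their use of twistor $2$-forms. In \cite{ACG16} they obtain ambitoric structures from curvature conditions on a given ambik\"ahler structure. Case (a) is Derdzi\'nski's Bach-flat geometry \cite{Der83}. The new step is that two extremality equations and compactness force the tensor equation in 1). For Theorem \ref{indep} we localize the collinearity argument of \cite[\S5.2]{BHLTF} to the edges of the moment polytope, and then use a lemma on convex polytopes.

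In \S\ref{review} we fix notation. Theorem \ref{five} and Corollary \ref{kahler} are proved in \S\ref{dimfive}, and Theorem \ref{indep} in \S\ref{cscs}. The examples are built in \S\ref{examples}.

\section{Brief review of Sasaki--Reeb fields and Killing potentials}\label{review}

A \emph{Sasaki--Reeb field} is a CR vector field $\xi$ that is positively transverse to $\cald$. It determines a contact form $\eta$ and a transverse K\"ahler structure $(g,\omega=d\eta)$; see \cite{BG08}. All differential operators and curvatures below are transverse. We write $S=Scal(g)$ and take $\Delta\ge0$. For a $\xi$-invariant function $u$ we put $X_u=(\nabla u)^{1,0}$, so that $u$ is a Killing potential when $\db X_u=0$.

The map $f\mapsto\xi_f=f\xi+J\nabla f$ identifies Killing potentials with the CR vector fields that commute with $\xi$. The field $\xi_f$ is Sasaki--Reeb when $f>0$. We say that potentials commute if their fields do. Put $c_n=(n+1)(n+2)$ and
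\begin{equation}\label{Z}
Z_f=f^2S-2(n+1)f\Delta f-c_n|df|^2 .
\end{equation}
By \cite{AC21}, the transverse scalar curvature of $\xi_f$ is $Z_f/f$, and $\xi_f$ is extremal if and only if $Z_f$ is a Killing potential of $g$.

A non-constant Killing potential $f$ is a Morse--Bott function with even indices and coindices, and
\begin{equation}\label{bochner}
\nabla\Delta f=2\,\Ric(\nabla f),\qquad \dv\nabla df=-\Ric(\nabla f).
\end{equation}
For commuting potentials $f$ and $u$, the product $g(X_f,\overline{X_u})$ is real and $\nabla_{\nabla f}\nabla u=\nabla_{\nabla u}\nabla f$.

\begin{lemma}\label{generic}
If $1,f_1,\dots,f_k$ are linearly independent commuting Killing potentials, then $X_{f_1},\dots,X_{f_k}$ are linearly independent over $\bbc$ on a connected dense open set. In particular $k\le n$.
\end{lemma}

\begin{proof}
The locus of dependence is transversely analytic, so it suffices to show that it is a proper subset. Otherwise, by induction, $X_{f_k}=\sum_{i<k}a_iX_{f_i}$ on a connected dense open set. The $a_i$ are holomorphic, and they are real because the Hermitian products of the $X_{f_i}$ are real. So they are constant, which is a contradiction.
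\end{proof}

We use three more standard facts.
\begin{itemize}
\item The CR automorphism group is compact unless $M$ is the standard sphere \cite{Sch95}.
\item For $n\ge2$, $M$ is spherical if and only if the Bochner tensor of $g$ vanishes \cite{Web77}.
\item Let $T$ be a torus of CR automorphisms with $\xi\in\gt$. The image $P$ of the moment map $\mu$, defined by $\langle\mu,\zeta\rangle=\eta(\zeta)$, is a convex polytope, and $\gt$ is the space of affine functions on $P$. This is the orbifold convexity theorem \cite{LT97}, applied to the quotient by a quasi-regular Reeb field in $\gt$.
\end{itemize}

\begin{lemma}\label{su2}
Suppose that $M$ is not the standard sphere and that a Sasaki--Reeb field $\xi$ is not central among the CR vector fields. Then there are a Sasaki--Reeb field $\chi$, a subalgebra $\gs\cong\mathfrak{su}(2)$ commuting with $\chi$, and a round sphere $\mathbb S\subset\gs$ centred at $0$, such that $\chi+A$ is conjugate to $\xi$ for all $A\in\mathbb S$.
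\end{lemma}

\begin{proof}
Choose a maximal abelian subalgebra containing $\xi$, and a root that does not vanish on $\xi$. Let $\gs$ be the corresponding $\mathfrak{su}(2)$. Write $\xi=\chi+A_0$ with $\chi$ in the kernel of the root and $0\ne A_0\in\gs$. The group generated by $\gs$ fixes $\chi$ and is transitive on the sphere through $A_0$. Finally, $\chi$ is Sasaki--Reeb because it is the midpoint of $\chi\pm A_0$.
\end{proof}

\section{Extremal twins in dimension five}\label{dimfive}

In this section $n=2$. We write $r$ for the Ricci tensor and $B$ for the Bochner tensor, which is $W^-$. Indices refer to transverse holomorphic coordinates.

\subsection{A Cotton tensor}\label{cotton}
Let $f$ be any Killing potential. Write $X=X_f$, $Y=X_S$, $Z=Z_f$, and put
\[
E=f\,\Ric_0+2(\nabla df)_0,\qquad G=f\nabla S-S\nabla f .
\]
We regard $E$ as a trace-free Hermitian endomorphism. If $f>0$, then $E/f$ is the trace-free Ricci tensor of $f^{-2}g$. We have $(\nabla df)_0=\nabla df+\frac14(\Delta f)g$, so \eqref{bochner} and the contracted Bianchi identity give
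\begin{align*}
\dv E&=\Ric_0(\nabla f)+\tfrac14f\nabla S-\Ric(\nabla f),\\
\nabla Z&=f^2\nabla S+2fS\nabla f-6(\Delta f)\nabla f-12f\,\Ric(\nabla f)-24\nabla_{\nabla f}\nabla f .
\end{align*}
Hence
\begin{equation}\label{E}
\dv E=\tfrac14G,\qquad 12E(\nabla f)=fG-\nabla Z .
\end{equation}
Define a $(0,1)$-form $C=C_f$ with values in $\mathrm{End}(T^{1,0})$ by
\begin{equation}\label{C}
C^i{}_{k\bar j}=\nabla_{\bar j}E^i{}_k-\tfrac1{12}\bigl(2G^ig_{k\bar j}-\delta^i_kG_{\bar j}\bigr).
\end{equation}

Call a tensor of the form $a_{\bar i}g_{k\bar j}+b_{\bar j}g_{k\bar i}$ a \emph{trace term}. In complex dimension two, every tensor that is skew in $\bar i,\bar j$ is a trace term, and every trace-free tensor is symmetric in $\bar i,\bar j$. By \eqref{E}, both traces of $C$ vanish. So $C_{\bar ik\bar j}$ is symmetric in $\bar i,\bar j$ and is the trace-free part of $\db E$. Thus $C=0$ says that the anti-self-dual form $\Phi=g(JE\,\cdot,\cdot)$ is a twistor $2$-form.

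\begin{lemma}\label{identities}
The following hold.
\begin{itemize}
\item[(i)] $(C_f)_{\bar ik\bar j}=f(C_1)_{\bar ik\bar j}-2B_{\bar ilk\bar j}X^l$. If $f>0$, this equals $2f^2\nabla^l(f^{-1}B_{\bar ilk\bar j})$.
\item[(ii)] $12\,C(X)=f^2\db Y-\db X_Z$, where $X$ is inserted in the index $k$.
\item[(iii)] If $f>0$, then $\db C=0$ if and only if $g$ is extremal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\equiv$ for equality modulo trace terms. We have $\nabla_{\bar j}f_{k\bar i}=-R_{\bar ilk\bar j}X^l$. Up to terms with a factor $g_{k\bar i}$ or $g_{k\bar j}$, the curvature tensor is $B_{\bar ilk\bar j}+\frac14(r_{k\bar i}g_{l\bar j}+r_{k\bar j}g_{l\bar i})$. Therefore
\[
\nabla_{\bar j}E_{k\bar i}\equiv f\nabla_{\bar j}r_{k\bar i}-2B_{\bar ilk\bar j}X^l+\tfrac12(r_{k\bar i}f_{\bar j}-r_{k\bar j}f_{\bar i}).
\]
The last term is skew, and this gives the first formula. The Bianchi identity $\nabla^lR_{\bar ilk\bar j}=\nabla_{\bar j}r_{k\bar i}$ gives $\nabla^lB_{\bar ilk\bar j}\equiv\frac12\nabla_{\bar j}r_{k\bar i}$. So $C_1=2\nabla^lB$, and the second formula follows.

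(ii) Apply $\db$ to $12E(X)=f(fY-SX)-X_Z$. Since $\db X=0$,
\[
12(\db E)(X)=(2fY-SX)\,\db f-fX\,\db S+f^2\db Y-\db X_Z .
\]
The first two terms on the right equal $(2G^ig_{k\bar j}-\delta^i_kG_{\bar j})X^k$.

(iii) For a $(1,0)$-vector $U$, let $U^\flat=g(U,\cdot)$, a $(0,1)$-form. The forms $g_{k\bar j}d\bar z^j$ are $\db$-closed, and $\db\db E=0$. Hence
\[
-6(\db C)(U)=(X^\flat\wedge U^\flat)Y-(Y^\flat\wedge U^\flat)X-(X^\flat\wedge Y^\flat)U+f\,\db Y\wedge U^\flat .
\]
The first three terms cancel, by Cramer's identity for three vectors in a plane. The last term vanishes for all $U$ exactly when $\db Y=0$.
\end{proof}

In real dimension four, $f^{-2}g$ has divergence-free $W^-$ exactly when $\dv_g(f^{-1}W^-)=0$. By (i) this means $C=0$. If $C=0$, then $S$ is a Killing potential by (iii), and so is $Z$ by (ii). This proves one direction of Theorem \ref{five}, 1).

\subsection{Twins force the Cotton tensor to vanish}\label{vanish}

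\begin{proposition}\label{key}
If $f>0$ is non-constant and $\xi$, $\xi_f$ are extremal, then $C_f=0$.
\end{proposition}

\begin{proof}
The functions $f,S,Z$ are Killing potentials. They commute, because $\xi_f$ preserves $S$, and both $\xi_f$ and $\xi_S$ preserve $Z$. By Lemma \ref{identities}, $C(X)=0$ and $\db C=0$.

We work on the dense set where $X\neq0$. Raise the index $\bar j$ and use a frame whose first vector is $X$. Then $C^{ij}{}_1=0$, and so $C^{2j}{}_2=0$ because $C$ is trace-free. By symmetry only $C^{11}{}_2$ remains. Therefore
\begin{equation}\label{beta}
C^i{}_{k\bar j}=X^i\beta_kf_{\bar j},\qquad \beta(X)=0,\qquad \db\beta\wedge\db f=0
\end{equation}
for a $(1,0)$-form $\beta$. It is invariant under all automorphisms that preserve $\xi$ and $f$. It suffices to show that $\beta=0$ along each regular level set of $f$.

\smallskip
\emph{Case 1: $S=s_0+s_1f$ and $Z=z_0+z_1f$ for constants $s_i,z_i$.} Put $\ell=s_0f+z_1$, $w=|df|^{-2}$ and $\vartheta=2w\,\partial f$, so that $\vartheta(X)=1$. Here $G=-s_0\nabla f$, and \eqref{E} gives $12E(X)=-\ell X$. As $E$ is Hermitian and trace-free,
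\[
12E=-\ell\,(2X\otimes\vartheta-\mathrm{Id}).
\]
Substituting this in \eqref{C} gives
\[
6\beta_kf_{\bar j}=s_0(g_{k\bar j}-\vartheta_kf_{\bar j})-2\ell\,(wf_{k\bar j}+f_kw_{\bar j}).
\]
Let $v$ be a unit $(1,0)$-vector with $\partial f(v)=0$. Evaluate on $(v,\bar v)$ and on $(v,\bar X)$, and use $dw(v)=-2w^2\nabla df(v,\bar X)$. We obtain
\begin{equation}\label{case1}
s_0=2\ell w\,\nabla df(v,\bar v),\qquad 3\beta(v)=\ell\,dw(v).
\end{equation}

Fix a regular level set of $f$. If $\ell=0$ on it, then $\beta=0$ on it. Suppose that $\ell\ne0$ there. The local quotients of the level set by $\xi$ and $\xi_f$ are Riemann surfaces, with $T^{1,0}$ spanned by $v$. The form $\beta$ descends to them. It is holomorphic there, since \eqref{beta} gives $\nabla_{\bar v}\beta=0$. By \eqref{case1} it equals $\frac\ell3\partial w$, so $w$ is harmonic on each local quotient. The level set is compact, so the maximum principle makes $w$ constant on each of its components. Hence $\beta=0$.

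\smallskip
\emph{Case 2: one of $S,Z$ is not affine in $f$.} Call it $y$, and put $U=X_y$ and $\psi=\beta(U)$. Then $\db\psi\wedge\db f=0$. By Lemma \ref{generic}, $X$ and $U$ are independent on a dense open set. There the orbits of $\xi,\xi_f,\xi_y$ are open in the fibres of $(f,y)$, so the invariant function $\psi$ is locally a function of $(f,y)$. Since $\db y\wedge\db f\ne0$, we get $\partial\psi/\partial y=0$. By continuity, $d\psi\wedge df=0$ wherever $df\neq0$.

Thus $\psi$ is constant on each component of a regular level set of $f$. At a maximum of $y$ on such a component, $U$ is a multiple of $X$, so $\psi=0$. Hence $\beta$ annihilates both $X$ and $U$, and $\beta=0$.
\end{proof}

This completes the proof of Theorem \ref{five}, 1).

\subsection{The three types of twins}\label{types}
We now prove Theorem \ref{five}, 2), keeping the notation of the last proof.

\smallskip
\emph{Case 1 with $s_0=z_1=0$.} Then $E=0$, so $f^{-2}g$ is Einstein with scalar curvature $z_0$, and $S=s_1f$. At critical points of $f$ we have $z_0=s_1f^3-6f\Delta f$. Moreover $\Delta f<0$ at a minimum and $\Delta f>0$ at a maximum. So $s_1f_{\min}^3<z_0<s_1f_{\max}^3$, which forces $s_1>0$ and $z_0>0$. This is (a).

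\smallskip
\emph{Case 1 with $(s_0,z_1)\ne(0,0)$.} The first equation in \eqref{case1} shows that $\ell\ne0$ wherever $df\ne0$. The second then gives $dw(v)=0$, so locally $|df|^2=\Theta(f)$. The first equation also says that the K\"ahler quotient metrics $g_f$ satisfy $\partial_fg_f=(s_0/\ell)g_f$. Hence $g_f=|\ell|g_\Sigma$ for a fixed metric $g_\Sigma$, and
\[
g=|\ell|g_\Sigma+\frac{df^2}{\Theta}+\Theta\,\theta^2,\qquad S=\frac{Scal(g_\Sigma)-F''}{|\ell|},\qquad F=|\ell|\Theta,
\]
where $\theta=Jdf/\Theta$. As $S$ is affine in $f$, the metric $g_\Sigma$ has constant curvature and $F$ is a polynomial of degree at most $4$.

The equation $dw(v)=0$ also says that $\nabla_{\nabla f}\nabla f$ is everywhere parallel to $\nabla f$. Let $H$ be the Hessian of $f$ at a critical point. Linearizing there, we see that $H^2u$ is parallel to $Hu$ for every vector $u$. So the non-zero eigenvalues of $H$ coincide, and the point is a local extremum. This is (b).

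\smallskip
\emph{Case 2.} By Lemma \ref{generic}, the potentials $1,f,y$ span a maximal abelian subalgebra $\gt$. So $M$ is toric, and $X,U$ are independent exactly over the interior of the moment polygon $P$. Write
\[
S=s_0+s_1f+s_2y,\qquad Z=z_0+z_1f+z_2y,\qquad (s_2,z_2)\ne(0,0).
\]
Then $G=-(s_0+s_2y)\nabla f+s_2f\nabla y$. By \eqref{E}, over the interior of $P$,
\begin{equation}\label{matrix}
12E(X)=aX+bU,\qquad 12E(U)=cX-aU,
\end{equation}
where $a=-(s_0f+s_2fy+z_1)$ and $b=s_2f^2-z_2$. The function $c$ is real, since $E$ is Hermitian and the Hermitian products of $X$ and $U$ are real. The $X$-component of $C(U)=0$ reads $\db c=-2(s_0+s_2y)\db y$. Hence
\[
c=c_0-2s_0y-s_2y^2
\]
for a constant $c_0$, and \eqref{matrix} holds on all of $M$ by continuity.

Since $b\not\equiv0$, the twistor form $\Phi$ is non-zero on a dense open set. Write it there as $\lambda\omega_-$, with $\omega_-$ the fundamental form of an oppositely oriented almost complex structure $J_-$. By Pontecorvo's lemma (\cite{Pon92}, \cite[Lemma 2]{ACG03}), $(\lambda^{-2}g,J_-)$ is K\"ahler. The torus preserves this structure, and $\Phi(J\nabla f,J\nabla y)=0$ by \eqref{matrix}. So $g$ is locally ambitoric in the sense of \cite{ACG16}.

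It remains to bound the number of edges of $P$. For $\phi=t_0+t_1f+t_2y\in\gt$, put
\[
q(\phi)=s_2t_0^2-2s_0t_0t_2-z_2t_1^2+2z_1t_1t_2-c_0t_2^2 .
\]
This is a non-zero quadratic form on $\gt$. At any point where $\phi=0$, substituting $t_0=-t_1f-t_2y$ gives
\begin{equation}\label{q}
q(\phi)=bt_1^2-2at_1t_2-ct_2^2=\det\begin{pmatrix}t_1&at_1+ct_2\\ t_2&bt_1-at_2\end{pmatrix}.
\end{equation}
The two columns are the coefficients of $X_\phi$ and $12E(X_\phi)$ with respect to $X,U$.

Let $\phi_1,\dots,\phi_d\ge0$ define the edges of $P$. Over the interior of the $i$th edge we have $X_{\phi_i}=0$, while $X$ and $U$ do not both vanish. So the two columns are proportional, and $q(\phi_i)=0$.

Suppose that $q$ is degenerate. Then its zero set lies in the union of two planes. Any three of the $\phi_i$ are linearly independent, so $d\le4$.

Suppose that $q$ is non-degenerate. Then $\Gamma=\{q=0\}\subset\bbp(\gt)$ is a circle. For each $x\in P$, the restriction $q_x$ of $q$ to the plane of functions vanishing at $x$ is non-zero. If $x$ is interior, \eqref{q} shows that $E\neq0$ over $x$. So $E$ has two distinct real eigenvalues, and its eigenlines give two continuous maps from the interior of $P$ to $\Gamma$, namely the roots of $q_x$.

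These maps avoid the points $[\phi_i]$, because $\phi_i>0$ in the interior. So their images lie in two arcs $I_+,I_-$ of $\Gamma\setminus\{[\phi_1],\dots,[\phi_d]\}$. As $x$ tends to a point of the $i$th edge, one root of $q_x$ tends to $[\phi_i]$. Thus every $[\phi_i]$ is an endpoint of $I_+$ or $I_-$, and again $d\le4$. This is (c). \qed

\begin{remark}
If both twins are cscS, then $S=s_0$ and $Z=z_1f$. Comparing the extrema of $f$ gives $s_0,z_1>0$, so we are in case (b) with $\ell=s_0f+z_1$. Since $\Delta f=-F'/\ell$, the equation $Z=z_1f$ becomes $6fF'-12F=z_1^2f-s_0^2f^3$. Hence $6F=-f(s_0^2f^2-kf+z_1^2)$ for a constant $k$. These are the profiles in \cite[Example 4]{BHLTF}, which therefore account locally for all cscS twins in dimension five.
\end{remark}

\subsection{At most two extremal rays}\label{two}
We use an algebraic fact: \emph{if $B(V,\cdot,V,\cdot)=0$ for a non-zero $(1,0)$-vector $V$, then $B=0$ at that point.} Indeed, in a unitary frame starting with $V/|V|$, the symmetries and trace conditions express every component of $B$ through $B_{1\bar11\bar1}$, $B_{1\bar11\bar2}$, $B_{1\bar21\bar2}$ and their conjugates.

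Suppose that $\xi,\xi_{f_1},\xi_{f_2}$ are commuting extremal fields on distinct rays. By Proposition \ref{key} and Lemma \ref{identities}(i), $B$ is annihilated by $f_2X_{f_1}-f_1X_{f_2}$. This vector is non-zero on a dense set, so $M$ is spherical.

It remains to show that on a non-spherical $M$ every extremal field is central. Suppose not. Take $\chi$ and $\mathbb S$ from Lemma \ref{su2}, and use $\chi$ as the reference Reeb field. By Lemma \ref{identities}(i) and (ii), every Killing potential $u$ satisfies
\[
\db X_{Z_u}=u^2\db Y-12u\,C_1(X_u)+24B(X_u,\cdot,X_u,\cdot).
\]
At a fixed point of $M$, the right-hand side is a tensor-valued complex quadratic form $\mathcal W$ in $I_u=(u,X_u)\in\bbc^3$.

Let $u_0=1$, and let $u_1,u_2,u_3$ be the potentials of three orthogonal elements of $\mathbb S$. Write $I_i=I_{u_i}$. Then $\mathcal W$ vanishes on $I_0+\sum_{i\ge1} a_iI_i$ for all unit vectors $a\in\bbr^3$. Polarizing, we get
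\[
\mathcal W(I_0,I_i)=0,\qquad \mathcal W(I_i,I_j)=-\delta_{ij}\mathcal W(I_0,I_0)\qquad(1\le i,j\le3).
\]
The four vectors $I_0,\dots,I_3$ in $\bbc^3$ satisfy a non-trivial linear relation. Pairing it with each $I_j$ gives $\mathcal W(I_0,I_0)=0$. So $\mathcal W$ vanishes on their span, which contains $(0,X_{u_1})$. Thus $B(X_{u_1},\cdot,X_{u_1},\cdot)=0$, and $B=0$ on a dense set. This contradiction completes the proof of Theorem \ref{five}. \qed

\subsection{K\"ahler setting: proof of Corollary \ref{kahler}}
For twins $(g,1)$ and $(g,f)$, the arguments of \S\S\ref{cotton}--\ref{types} apply directly on $N$.

In case (a), $f^{-2}g$ is Hermitian, Einstein and not K\"ahler. By LeBrun's theorem \cite{LeB12}, such a metric on a compact complex surface is homothetic to the Page metric on $\bbc\bbp^2\#\overline{\bbc\bbp}{}^2$ or to the Chen--LeBrun--Weber metric. In case (b), $f$ has even indices and coindices, so it has exactly two critical components. Each is a point or a curve, and the Morse--Bott inequalities give $b_2(N)\le2$. In case (c), $b_2(N)=d-2\le2$. This proves 2).

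For 1), cover $N$ by open sets $O$ on which $\omega=d\alpha$, and give $O\times\bbr$ the Sasaki structure with contact form $dt+\alpha$. Given commuting positive Killing potentials $f_0,f_1$ on $N$, take $\xi_{f_0}$ as the reference Reeb field and put $f=f_1/f_0$. The functions and tensors on $\cald$ used in \S\ref{vanish} are independent of $t$ and of the choice of $\alpha$. They therefore define global objects on $N$. Compactness was used only to find maxima of such functions on level sets of $f$, and these are compact in $N$. So Proposition \ref{key} holds.

The Killing potentials of $N$ form a compact Lie algebra, so Lemma \ref{su2} holds for them too. Hence \S\ref{two} applies. If there are more than two rays, the local CR structures are spherical, which means that $W^-(g)=0$. \qed

\section{cscS twins in arbitrary dimension}\label{cscs}

\subsection{Twins along an edge}\label{edges}
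Let $T$ be a torus of CR automorphisms whose Lie algebra contains a Sasaki--Reeb field $\xi$. Let $e$ be an edge of the moment polytope $P$, put $M_e=\mu^{-1}(e)$, and choose $f\in\gt$ non-constant on $e$.

Suppose that $\phi\in\gt$ vanishes on $e$. Then $\phi$ is a linear combination of affine functions that are non-negative on $P$ and vanish on $e$. Hence $d\phi=0$ along $M_e$. Along an integral curve of $\nabla f$ we have
\[
\frac{d}{dt}|\nabla\phi|^2=2g(\nabla_{\nabla\phi}\nabla f,\nabla\phi).
\]
So $\nabla\phi$ remains zero on a curve that starts in $M_e$. Such a curve therefore stays in $M_e$, and $\Delta\phi$ is constant along it by \eqref{bochner}.

We call a non-constant integral curve of $\nabla f$ in $M_e$ a \emph{gradient line over $e$}. These exist by Sard's theorem, since $f(M_e)$ is an interval. Along a gradient line we write $|df|^2=\Theta(f)$. The infimum of $\Theta$ is $0$, because $\int|df|^2dt$ is finite.

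The $T$-orbit of a gradient line is a CR $3$-manifold with transverse metric $df^2/\Theta+\Theta\,ds^2$. It is spherical exactly when the curvature $-\Theta''/2$ is affine in $f$. So $e$ is \emph{flat} if and only if $\Theta$ is a polynomial of degree at most $3$ on every gradient line over $e$.

\begin{lemma}\label{edge}
The restrictions to $e$ of the cscS Reeb fields in $\gt$ lie on at most two rays. If $T$ is maximal and $e$ is not flat, the same holds for the extremal Reeb fields in $\gt$.
\end{lemma}

\begin{proof}
Write $u\in\gt$ as $u=\bar u+\phi$, where $\bar u=\lambda+\lambda'f$ and $\phi|_e=0$. Along a gradient line over $e$,
\begin{equation}\label{restrict}
Z_u=Z_{\bar u}-2(n+1)\,\bar u\,\Delta\phi,\qquad \Delta\phi=\text{constant}.
\end{equation}

Suppose that three cscS fields have pairwise non-proportional restrictions to $e$. Take the first as the reference field $\xi$, the second as $\xi_f$, and the third as $\xi_u$. Then $\lambda\lambda'\ne0$. Along a gradient line, $S$, $Z_f/f$ and $Z_{\bar u}/\bar u$ are constant. By \eqref{Z},
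\[
\frac{Z_{\bar u}}{\bar u}-\lambda'\frac{Z_f}{f}=\lambda S+c_n\lambda\lambda'\frac{|df|^2}{f\bar u}.
\]
So $|df|^2/(f\bar u)$ is a positive constant along the line. This contradicts $\inf\Theta=0$.

Now let $T$ be maximal. If $\xi_u$ is extremal, then $Z_u$ is a $T$-invariant Killing potential, so $Z_u\in\gt$. By \eqref{restrict}, $Z_{\bar u}$ is then affine in $f$ along each gradient line. We have
\[
Z_{\bar u}=\lambda^2S+2\lambda\lambda'K+\lambda'^2Z_f,\qquad K=fS-(n+1)\Delta f.
\]
If this is affine in $f$ for three pairwise non-proportional pairs $(\lambda,\lambda')$, then $S$, $K$ and $Z_f$ are all affine in $f$ along the line. So $c_n|df|^2=2fK-f^2S-Z_f$ has degree at most $3$, and $e$ is flat.
\end{proof}

\subsection{A lemma on polytopes}

\begin{lemma}\label{polytope}
Let $\mathcal F$ be a set of pairwise non-proportional positive affine functions on a convex polytope $P$. Suppose that on each edge of $P$ their restrictions lie on at most two rays. Then $\mathcal F$ is linearly independent.
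\end{lemma}

\begin{proof}
We use induction on $k=\dim P$. The cases $k\le1$ are clear, so let $k\ge2$.

First, no three members $u_1,u_2,u_3$ of $\mathcal F$ lie in a plane. Indeed, the edge graph of $P$ is connected, so $u_1/u_2$ is non-constant on some edge. Restriction to that edge would be injective on the plane and would produce three rays.

Suppose that $\mathcal F'\subset\mathcal F$ is a minimal dependent set, with relation $\sum\lambda_au_a=0$. Let $\phi$ define a facet. By induction, the distinct rays spanned by the restrictions of $\mathcal F'$ to this facet are independent, so there are at most $k$ of them. Since $\mathcal F'$ is dependent, two of its members become proportional on the facet. Hence $\phi$ lies in the span of $\mathcal F'$. The functions defining the facets span all affine functions on $P$. So $\mathcal F'$ spans them too, and it has $k+2$ members.

Three members cannot become proportional on a facet, since they would lie in a plane containing $\phi$. So for every facet there are two disjoint pairs in $\mathcal F'$ with
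\[
\phi\in\langle u_a,u_b\rangle\cap\langle u_c,u_d\rangle .
\]
These four functions are dependent. Hence they make up $\mathcal F'$, $k=2$, and $\phi$ is proportional to
\[
\lambda_au_a+\lambda_bu_b=-\lambda_cu_c-\lambda_du_d .
\]
Since $\phi$ has zeros on $P$, we need $\lambda_a\lambda_b<0$ and $\lambda_c\lambda_d<0$. Only two of the three pairings of four indices can have this property. So the polygon $P$ has at most two edges, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{indep}}
Commuting Sasaki--Reeb fields are Killing fields of the Sasaki metric of any one of them, so they lie in the Lie algebra of a torus. Parts 1) and 3) therefore follow from Lemmas \ref{edge} and \ref{polytope}.

For 2), suppose that a cscS field with transverse scalar curvature $\kappa$ is not central. Take $\chi$, $\gs$ and $\mathbb S$ from Lemma \ref{su2}, use $\chi$ as the reference field, and let $f_A$ be the potential of $A\in\gs$. For $A\in\mathbb S$, both $1+f_A$ and $1-f_A$ are positive, and
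\[
\kappa=(1\pm f_A)S\mp2(n+1)\Delta f_A-c_n\frac{|df_A|^2}{1\pm f_A}.
\]
Adding the two equations gives
\[
c_n|df_A|^2=(S-\kappa)(1-f_A^2)\qquad\text{for all }A\in\mathbb S .
\]
Fix $A_0\in\mathbb S$ and let $p$ be a critical point of $f_{A_0}$. Then $S(p)=\kappa$, so $df_A(p)=0$ for all $A\in\gs$. Now $f_{[A,A']}=\pm\omega(\nabla f_A,\nabla f_{A'})$ and $\gs=[\gs,\gs]$. Hence $f_{A_0}(p)=0$. So the maximum and minimum of $f_{A_0}$ both vanish, which is impossible.

Thus all cscS fields are central. They lie in $\gt$, and the bound follows from 1) and Lemma \ref{generic}. \qed

\section{CR structures with many cscS rays}\label{examples}

We take a product of ruled orbifold surfaces and a Fano manifold. The surfaces carry Calabi's ansatz \cite{Cal82}, with a cubic profile as in \cite[Example 4]{BHLTF}, but adapted to a higher weight. Each of them will contribute one twin of the product structure.

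Fix integers $r,d\ge1$ with $n=2r+d\ge5$, and put
\[
m=\frac{n+2}{2},\qquad \nu=m-3>0 .
\]

\subsection{The building blocks}
Given primes $k_-<k_+$, define
\[
t_\pm=\frac{\nu k_\pm}{k_++k_-},\qquad x_\pm=\frac{t_\pm}{1+t_\pm}\in(0,1),\qquad b=(m-1)x_+x_- ,
\]
\[
F(x)=x(x-x_-)(x_+-x),\qquad \Theta(x)=\frac{F(x)}{1-x}.
\]
The relation $t_++t_-=\nu$ is equivalent to $\nu-(m-2)(x_++x_-)+b=0$. It follows that
\begin{equation}\label{profile}
\frac{mF}{x}-F'=-\nu x^2+(m-2)(x_++x_-)x-b=(1-x)(\nu x-b).
\end{equation}

Let $\Sigma$ be a compact Riemann surface of genus $\gamma\ge2$, with a metric of constant scalar curvature $s=2(x_++x_-)-6<0$. For $x_-<x<x_+$, consider the K\"ahler structure
\[
g_0=(1-x)g_\Sigma+\frac{dx^2}{\Theta}+\Theta\,\theta^2,\qquad \omega_0=(1-x)\omega_\Sigma+dx\wedge\theta,\qquad d\theta=-\omega_\Sigma .
\]
The function $x$ is a positive Killing potential, with $|dx|^2=\Theta$ and $\Delta x=-F'/(1-x)$. Using \eqref{profile}, we find
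\begin{equation}\label{block}
Scal(g_0)=\frac{s-F''}{1-x}=-6,\qquad \Delta x+m\frac{|dx|^2}{x}=\nu x-b .
\end{equation}

To compactify, note that $\Theta'(x_\pm)=\mp(x_+-x_-)t_\pm$. Let $\theta/\tau$ be a connection form on a principal circle bundle over $\Sigma$, where
\[
\tau=\frac{2(k_++k_-)}{\nu(x_+-x_-)k_+k_-}.
\]
The cone angle of $g_0$ along $x=x_\pm$ is then $\pi\tau|\Theta'(x_\pm)|=2\pi/k_\mp$. So $g_0$ extends to a K\"ahler orbifold metric on a ruled surface $N_0\to\Sigma$, with cyclic isotropy of order $k_\mp$ along the two sections.

The circle bundle exists when $[\omega_\Sigma]/2\pi\tau$ is integral. The area of $\Sigma$ is $8\pi(\gamma-1)/|s|$, and $s$ and $\tau$ are rational. So this holds when $\gamma-1$ is sufficiently divisible.

The Ricci form of $g_0$ is $\frac s2\omega_\Sigma+\frac12d\bigl((\Delta x)\theta\bigr)$. Using \eqref{block} and $\omega_0=d((x-1)\theta)$, we can write it as
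\[
\frac\nu2\,\omega_0+\frac{s+b-\nu}{2}\,\omega_\Sigma-\frac m2\,dd^c\log x .
\]
Take $\gamma-1$ so divisible that $(s+b-\nu)[\omega_\Sigma]/4\pi$ is also integral. Then
\[
\tfrac\nu2[\omega_0]=2\pi c_1(L_0),
\]
where $L_0$ is the orbifold anticanonical bundle of $N_0$ tensored with a line bundle pulled back from $\Sigma$. Each isotropy group is generated by a complex reflection, so it acts faithfully on the fibre of $L_0$.

\subsection{Proof of Theorem \ref{many}}
Let $V$ be a K\"ahler--Einstein Fano manifold of dimension $d$, scaled to have scalar curvature
\[
S_V=2(n+1)\nu+6r .
\]
Then $\frac\nu2[\omega_V]=\frac{\nu d}{S_V}\,2\pi c_1(V)$. Choose a positive integer $h$ such that $j=h\nu d/S_V$ is an integer. Next choose $2r$ distinct primes that do not divide $h$, and use them in pairs to construct blocks $(N_i,g_i,x_i,L_i)$ for $i=1,\dots,r$. Give
\[
N=N_1\times\dots\times N_r\times V
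\]
the product K\"ahler structure $(g,\omega)$.

The orbifold line bundle $L=L_1^h\otimes\dots\otimes L_r^h\otimes K_V^{-j}$ satisfies $2\pi c_1(L)=\frac{h\nu}2[\omega]$. Each isotropy group of $N$ is a product of cyclic groups of distinct prime orders not dividing $h$. It therefore acts faithfully on the fibre of $L$. So the orbifold Boothby--Wang construction \cite[\S7.1]{BG08} gives a \emph{smooth} compact Sasaki manifold $M$ of dimension $2n+1$, whose transverse metric is a constant multiple of $g$. This constant does not affect the cscS condition.

By \eqref{block}, $g$ has constant scalar curvature $S=S_V-6r=2(n+1)\nu$. Let $b_i$ be the constant $b$ of the $i$th block. Since $c_n=2(n+1)m$, equations \eqref{Z} and \eqref{block} give
\[
\frac{Z_{x_i}}{x_i}=Sx_i-2(n+1)(\nu x_i-b_i)=2(n+1)b_i .
\]
Thus $\xi,\xi_{x_1},\dots,\xi_{x_r}$ span $r+1$ distinct cscS rays of one CR structure.

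Take $V=\bbc\bbp^1$ if $n$ is odd. If $n$ is even, take $V$ to be a smooth cubic surface, which is K\"ahler--Einstein by \cite{Tia90}. In both cases $r+1=\lceil n/2\rceil$, and this proves the second assertion.

For the first assertion, let $V$ be a cubic surface and $r=k-1\ge2$, so that $n=2k$. Let $u$ be a Killing potential commuting with all the $x_i$. Then $X_u$ descends to a holomorphic vector field on $\Sigma_1\times\dots\times\Sigma_r\times V$, and this manifold has no non-zero ones. So $X_u$ lies pointwise in the span of the $X_{x_i}$ on a dense set. By Lemma \ref{generic}, $u$ is a linear combination of $1,x_1,\dots,x_r$.

Hence these potentials span the Lie algebra $\gt$ of a maximal torus, of dimension $k$. Since $k<n+1$, $M$ is not the standard sphere. By Theorem \ref{indep}, 2), $\gt$ is central, so it is the whole algebra of CR vector fields.

The moment polytope is a product of intervals. Over each edge exactly one $x_i$ varies, and $|dx_i|^2$ is a constant multiple of $F_i(x_i)/(1-x_i)$. This is not a polynomial, because $F_i(1)\neq0$. So no edge is flat. By Theorem \ref{indep}, 3), the $k$ cscS rays found above are the only extremal rays of $M$. \qed

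\end{document}
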